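\documentclass[aps,prd,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Charge can speed up scrambling in hyperscaling violating Lifshitz theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured, on the basis of an exact hyperscaling-violating Lifshitz (HVL) black brane, that charge lowers the butterfly velocity ($v_B$) in every holographic model. We show that the conjecture is false, and we determine where it fails. We free the dilaton coupling of the Maxwell field, which is fixed to one special value in that solution. For all dynamical exponents $z$ and hyperscaling-violating parameters $\theta$ with a running dilaton, we obtain the leading charge dependence of $v_B$ explicitly in terms of the boundary entropy and charge. Its sign changes at a unique threshold coupling. Above the threshold, charge increases $v_B$ both at fixed entropy and at fixed temperature, on thermodynamically stable branes that obey the null energy condition. For an explicit range of couplings below the threshold, not necessarily exponential, we prove that $v_B$ at fixed entropy is smaller than its neutral value at every charge. For $z=1$ we prove that charge can raise $v_B$ arbitrarily close to the AdS-Schwarzschild value, which is the largest possible enhancement. Finally, a sufficiently steep gauge coupling produces a counterexample in every asymptotically AdS model with a single scalar sourcing a relevant operator. All results are analytic.
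\end{abstract}

\maketitle

\section{Introduction}

In a chaotic many-body system, the effect of a small local perturbation grows with time and spreads through space. Both features are visible in the squared commutator of two generic operators \cite{LO,SS,RSS}, which in holographic systems behaves as $\exp[\lambda_L(t-t_*-|x|/v_B)]$. Here $\lambda_L$ is the Lyapunov exponent, $t_*$ is the scrambling time and $v_B$ is the butterfly velocity. In two-derivative gravity $\lambda_L$ always equals $2\pi T$. The butterfly velocity depends on the theory and on the state, and it is the subject of this work.

Hyperscaling-violating Lifshitz (HVL) theories are a natural setting in which to study this dependence. They are labelled by a dynamical exponent $z$ \cite{KLM} and a hyperscaling-violating parameter $\theta$ \cite{HSS}. Their butterfly velocity was first computed in \cite{RS,Blake}. A charged black brane with arbitrary $z$ and $\theta$ is known in closed form \cite{ACY,PSV}, provided that the dilaton coupling of the Maxwell field takes one particular value.

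Lilani \cite{Lilani} computed $v_B$ for this charged brane and expressed it through the boundary entropy and charge using the dictionary of \cite{CKMV}. At fixed entropy the result decreases with charge for all $z$ and $\theta$. This led to the conjecture that charge slows down scrambling in all holographic models, and to the question of whether a counterexample exists.

Other results support the conjecture. In four holographic QCD models, $v_B$ decreases with the chemical potential in the stable phases \cite{LSM}. Mezei \cite{Mezei} proved from the null energy condition that an isotropic, asymptotically AdS brane with $d$ boundary dimensions obeys
\begin{equation}\label{mezei}
v_B^2\le (v_B^S)^2=\frac{d}{2(d-1)} ,
\end{equation}
where $v_B^S$ is the AdS-Schwarzschild value (see also \cite{Ageev}). Charge therefore cannot raise $v_B$ when the neutral state is the AdS-Schwarzschild brane. The known violations of \eqref{mezei} in Einstein gravity rely on anisotropy \cite{GGP,AJP}. None of these results decides the conjecture for isotropic theories with a running coupling.

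In this work, we answer the question of \cite{Lilani}. We keep the action used there, but allow the Maxwell field to have a general dilaton coupling. The steepness of this coupling is measured by a number $y$, and the exact solution corresponds to a value $y_0\in(0,1)$. We establish the following.
\begin{enumerate}
\item The leading charge dependence of $v_B$ is given by \eqref{main}, which contains the formula of \cite{Lilani} as the case $y=y_0$. It changes sign at a unique $y_*>1+y_0$, and for $y>y_*$ charge increases $v_B$.
\item For $-1<y\le 1+y_0$, every charged brane has a smaller $v_B$ than the neutral brane of equal entropy.
\item For $z=1$, the supremum of $v_B$ over couplings and charges equals $v_B^S$.
\item The conjecture also fails in asymptotically AdS theories, for any scalar potential that describes a relevant deformation.
\end{enumerate}

Section \ref{sec:back} collects the field equations and two exact relations between charged and neutral branes. Section \ref{sec:thermo} derives $v_B$ in terms of boundary variables. Section \ref{sec:var} analyses its variation with charge and establishes the first three statements. Section \ref{sec:ads} treats AdS asymptotics, and Section \ref{sec:disc} lists what remains open.

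\section{Background}\label{sec:back}

We consider the Einstein-Maxwell-dilaton action of \cite{ACY,PSV,Lilani} for planar horizons,
\begin{equation}\label{action}
I=\frac{1}{16\pi G_N}\int d^{d+1}x\sqrt{-\mathsf g}\left[R-\frac12(\nabla\phi)^2+V(\phi)-\frac14X(\phi)F^2-\frac14Z(\phi)K^2\right].
\end{equation}
The field strength $F$ supports the Lifshitz asymptotics, and $K$ carries the charge. We take $X,Z>0$, so every solution obeys the null energy condition. Throughout, $n=d-1\ge2$.

It is convenient to use the logarithm of the transverse area as the radial coordinate:
\begin{equation}\label{metric}
ds^2=e^{2\sigma/n}\left[-g(\sigma)\,dt^2+dx^idx^i\right]+\frac{d\sigma^2}{U(\sigma)} .
\end{equation}
The functions $g$ and $U$ have simple zeros at the horizon $\sigma_h$ and are positive for $\sigma>\sigma_h$. The entropy density is $e^{\sigma_h}/4G_N$, so a comparison at fixed entropy is a comparison at fixed $\sigma_h$. A prime denotes $d/d\sigma$, a subscript $h$ a horizon value, and a subscript $\phi$ the derivative $\partial_\phi$.

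Gauss's law gives constant electric fluxes, $\rho_1$ for $F$ and $\rho$ for $K$. Define
\begin{equation}
E_1=\frac{\rho_1^2e^{-2\sigma}}{2X},\qquad E=\frac{\rho^2e^{-2\sigma}}{2Z},\qquad W(\phi,\sigma)=V-E_1-E,\qquad p=\phi' .
\end{equation}
The remaining field equations are
\begin{equation}\label{eom}
U'+\Big(\frac{n+1}{n}+\frac{p^2}{2}\Big)U=W,\qquad Up'+Wp=-W_\phi,\qquad \Big(\ln\frac gU\Big)'=p^2 .
\end{equation}
With $\Omega=\exp\int_{\sigma_h}^\sigma\big(\frac{n+1}{n}+\frac{p^2}{2}\big)$, the wave operator on radial functions is $\Box u=\Omega^{-1}(\Omega Uu')'=Uu''+Wu'$. Equations \eqref{eom} imply
\begin{equation}\label{box}
\Box\sigma=W,\qquad \Box\phi=-W_\phi,\qquad \Box\ln g=2(E_1+E).
\end{equation}
Integrating the first two of these from a regular horizon gives
\begin{equation}\label{integral}
\Omega U=\int_{\sigma_h}^\sigma\Omega W,\qquad p=-\frac{\int_{\sigma_h}^\sigma\Omega W_\phi}{\int_{\sigma_h}^\sigma\Omega W} .
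\end{equation}

For a static isotropic brane in Einstein gravity, the shockwave analysis \cite{RSS,RS,Blake} and the entanglement wedge method \cite{MS,Mezei} give the same result, namely $v_B^2=|g_{tt}|'/(n\,g_{xx}')$ evaluated at the horizon. Since $U'_h=W_h$, we have
\begin{equation}\label{vT}
v_B^2=\frac{g'_h}{2}=\frac{W_h}{2}\Big(\frac gU\Big)_h,\qquad (4\pi T)^2=2e^{2\sigma_h/n}\,v_B^2\,W_h .
\end{equation}

\subsection{HVL theories and constraints on the parameters}

We set the curvature radius and the UV scale to one, and abbreviate
\begin{equation}
N=n-\theta,\qquad m=N+z,\qquad \zeta=\frac{z-1}{N},\qquad b^2=\frac2N\Big(z-1-\frac\theta n\Big),\qquad \alpha=\frac{2\theta}{nNb}.
\end{equation}
We assume $z\ge1$, $N>0$, $m>2$ and $b>0$. This is the region allowed in \cite{Lilani}, without the boundary $\theta=n(z-1)$ on which the dilaton does not run. Note that $b(b+\alpha)=2\zeta$.

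The HVL theory has $X\propto e^{-(\alpha+2/b)\phi}$ and a fixed flux $\rho_1$, with
\begin{equation}
V=m(m-1)e^{\alpha\phi},\qquad E_1=m(z-1)\,e^{(\alpha+2/b)\phi-2\sigma}.
\end{equation}
Let $r=e^{\sigma/N}$ and $f=1-(r_h/r)^m$. The neutral brane ($\rho=0$) is
\begin{equation}
\phi=b\sigma,\qquad g_0=r^{2(z-1)}f,\qquad U_0=N^2r^{2\theta/n}f,\qquad W_0=Nm\,r^{2\theta/n},
\end{equation}
and \eqref{vT} gives
\begin{equation}
v_0^2=\frac{m}{2N}\,r_h^{2(z-1)},\qquad 4\pi T_0=m\,r_h^z .
\end{equation}

The function $Z$ plays no role in the neutral solution and can be chosen freely. We describe it by
\begin{equation}\label{ydef}
y(\phi)=y_0+\frac{Nb}{m}\Big(\frac{Z_\phi}{Z}-b\Big),\qquad y_0=\frac{m-2}{m}.
\end{equation}
For $Z=Z_oe^{\gamma\phi}$, $y$ is a constant. The gauge potential then approaches its boundary value as $r^{-my}$, so the chemical potential is finite when $y>0$. The solution studied in \cite{Lilani} has $\gamma=b$ (called $\lambda_3$ there), which is $y=y_0$.

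For a charged brane we write
\begin{equation}
\phi=b\sigma+\psi,\qquad \Psi=b\psi,\qquad \xi=e^{2\psi/b}.
\end{equation}
We call the brane asymptotically HVL if $\psi$ and $\psi'$ decay exponentially as $\sigma\to\infty$, while $g/g_0\to1$ and $U/U_0\to1$. These conditions ensure that the charged and neutral branes are states of the same theory, with the same unit of time.

\subsection{Exact comparison with the neutral brane}

In these variables $V=(1+\zeta)W_0e^{-\Psi}\xi^\zeta$ and $E_1=\zeta\xi V/(1+\zeta)$. Therefore
\begin{equation}\label{Wbound}
V-E_1=W_0\,e^{-\Psi}\,\xi^\zeta(1+\zeta-\zeta\xi)\le W_0\,e^{-\Psi},
\end{equation}
because $\xi^\zeta(1+\zeta-\zeta\xi)$ attains its maximum, equal to one, at $\xi=1$. The first two equations in \eqref{box} combine into
\begin{equation}\label{Psieq}
\Box\Psi=2\zeta V(\xi-1)-\frac mN(y-y_0)E .
\end{equation}

Let $J=\int_{\sigma_h}^\infty\psi'^2d\sigma$, so that $\int_{\sigma_h}^\infty(p^2-b^2)d\sigma=J-2\Psi_h$. Integrating the last equation of \eqref{eom} inward from the boundary gives $(g/U)_h=(g_0/U_0)_h\,e^{2\Psi_h-J}$. From \eqref{vT} we then obtain, at equal entropy and for any charge,
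\begin{equation}\label{exact}
\frac{T}{T_0}=e^{\Psi_h-J/2}\,\frac{W_h}{W_{0,h}},\qquad\qquad \frac{v_B^2}{v_0^2}=e^{\Psi_h-J/2}\,\frac{T}{T_0}.
\end{equation}

By \eqref{Wbound}, $T<T_0$ whenever $\rho\ne0$. Thus charge always lowers the Lyapunov exponent at fixed entropy. The butterfly velocity contains one more factor $e^{\Psi_h-J/2}$, which can exceed one. For $y=y_0$, equation \eqref{Psieq} is solved by $\psi=0$, so this factor is invisible in the exact solution.

\section{$v_B$ in terms of the boundary thermodynamic variables}\label{sec:thermo}

In this section $Z=Z_oe^{\gamma\phi}$ with $y>0$. As in \cite{Lilani,CKMV}, we measure the entropy $S$ and the charge $Q$ in units of the central charge $C$:
\begin{equation}
\tilde S=\frac{S}{4\pi C}=r_h^N,\qquad \tilde Q=\frac{Q}{\sqrt{2Z_o}\,C}=\frac{\rho}{\sqrt{2Z_o}} .
\end{equation}
Evaluated on the neutral background, $E=\eta\,W_0(1-f)^{1+y}$, where
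\begin{equation}\label{eta}
\eta=\frac{\tilde Q^2}{Nm\,\tilde S^{\,m(1+y)/N}} .
\end{equation}

We expand in $\eta$. The equality in \eqref{Wbound} gives $W_h/W_{0,h}=1-\Psi_h-\eta$ to first order, and $J$ is of second order. Hence \eqref{exact} becomes
\begin{equation}\label{first}
\frac{T}{T_0}=1-\eta+O(\eta^2),\qquad \frac{v_B^2}{v_0^2}=1-\eta+\Psi_h+O(\eta^2).
\end{equation}
It remains to find $\Psi_h$. On the neutral brane $\Box=\frac mNW_0(1-f)^2\,\partial_ff\partial_f$, so the linearization of \eqref{Psieq} is
\begin{equation}\label{lin}
\partial_f(f\partial_f\Psi)-\frac{\nu(\nu+1)}{(1-f)^2}\Psi=-\eta\,(y-y_0)(1-f)^{y-1},
\end{equation}
where $\nu\ge0$ is defined by
\begin{equation}
\nu(\nu+1)=\frac{2(z-1)(m-1)}{m\,(z-1-\theta/n)} .
\end{equation}

The homogeneous equation is Legendre's equation in the variable $(1+f)/(1-f)$. The solution regular at the horizon is $P_\nu\ge1$, which does not decay at the boundary. The decaying solution is
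\begin{equation}
\mathcal G(f)=\sum_{j\ge0}c_j(1-f)^{\nu+1+j},\qquad c_j=\frac{\Gamma(\nu+1+j)^2}{j!\,\Gamma(2\nu+2+j)} .
\end{equation}
Indeed, substitution gives the recursion $j(2\nu+1+j)c_j=(\nu+j)^2c_{j-1}$. Since $c_j=1/j+O(1/j^2)$, we have $\mathcal G=-\ln f+O(1)$ and $f\partial_f\mathcal G\to-1$ at the horizon.

Multiply \eqref{lin} by $\mathcal G$ and integrate over $0<f<1$. The left side reduces to the boundary term $-\Psi_h$, and so
\begin{equation}\label{Inu}
\Psi_h=\eta\,(y-y_0)\,I_\nu(y),\qquad I_\nu(y)=\int_0^1\mathcal G\,(1-f)^{y-1}df=\sum_{j\ge0}\frac{c_j}{y+\nu+1+j}.
\end{equation}
Inserting this in \eqref{first}, we arrive at
\begin{equation}\label{main}
\boxed{\;v_B^2=\frac{m}{2N}\,\tilde S^{\,2(z-1)/N}\left\{1+\Big[(y-y_0)\,I_\nu(y)-1\Big]\frac{\tilde Q^2}{Nm\,\tilde S^{\,m(1+y)/N}}+O(\tilde Q^4)\right\}.}
\end{equation}
For $y=y_0$ the charge term is $-\tilde Q^2/(2N^2\tilde S^2)$ and there are no further corrections. This is precisely the result of \cite{Lilani}.

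The expansion describes actual solutions of the nonlinear equations. To see this, write the second equation of \eqref{integral} as
\begin{equation}
\mathcal F(\psi,\eta)\equiv\psi'+\frac{\int_{\sigma_h}^\sigma\Omega\,(W_\phi+bW)}{\int_{\sigma_h}^\sigma\Omega\,W}=0 .
\end{equation}
Fix $0<\epsilon<m/N$, and let $\psi$ range over the $C^1$ functions for which $e^{\epsilon\sigma}(|\psi|+|\psi'|)$ is bounded. The ratio $\Omega/\Omega_0$ is bounded and analytic in $\psi$, and $(W_\phi+bW)/W_0=O(e^{-\epsilon\sigma})$. Averaging with the weight $\Omega_0W_0\propto e^{m\sigma/N}$ preserves this decay. Near $(0,0)$, $\mathcal F$ is therefore an analytic map into the continuous functions of order $e^{-\epsilon\sigma}$.

The linearization of $\mathcal F$ in $\psi$ is the once-integrated form of the left side of \eqref{lin}. It is injective because $P_\nu$ does not decay. Variation of parameters, with $P_\nu\sim e^{\nu m\sigma/N}$ and $\mathcal G\sim e^{-(\nu+1)m\sigma/N}$, gives a bounded inverse. The implicit function theorem then yields a unique small solution $\psi$, analytic in $\eta$. The functions $U$ and $g$ follow from \eqref{integral} and \eqref{eom}, and the brane is asymptotically HVL.

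\section{Variation of $v_B$ with $\tilde Q$}\label{sec:var}

\subsection{The threshold coupling}

The sign of the charge term in \eqref{main} is decided by
\begin{equation}\label{thr}
(y-y_0)\,I_\nu(y)=\sum_{j\ge0}c_j\,\frac{y-y_0}{y+\nu+1+j}.
\end{equation}
Each term vanishes at $y=y_0$ and is strictly increasing in $y$. Since $c_j=1/j+O(1/j^2)$, the sum grows as $\ln y+O(1)$ at large $y$. It therefore equals one at exactly one point $y_*$.

Log-convexity of the Gamma function gives $c_j\le1/(2\nu+1+j)\le 1/(1+j)$. Hence $I_\nu(y)\le\sum_j[(1+j)(1+j+y)]^{-1}<1$ for $y>1$, and so $y_*>1+y_0$. We have shown the following.

\emph{For all allowed $d$, $z$ and $\theta$ there is a unique threshold $y_*>1+y_0$. At fixed entropy and sufficiently small charge, $v_B$ decreases with $|\tilde Q|$ if $0<y<y_*$, and increases with $|\tilde Q|$ if $y>y_*$.}

For $z=1$ we have $\nu=0$ and $I_0(y)=H_y/y$, where $H_y$ is the harmonic number. The threshold then solves
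\begin{equation}
(y_*-y_0)\,H_{y_*}=y_* .
\end{equation}
Since $H_3=11/6$ and $y_0<1$, it satisfies $y_*<3$ for every $d$ and $\theta$.

As an example, take $d=4$, $z=1$ and $\theta=-1$. Then $N=4$, $m=5$, $b=1/\sqrt6$, $y_0=3/5$, and $F$ is absent. The choice $y=3$ gives
\begin{equation}\label{example}
V=20\,e^{-\phi/\sqrt6},\qquad Z=Z_o\,e^{19\phi/\sqrt6},\qquad v_B^2=\frac58+\frac{7}{480}\,\frac{\tilde Q^2}{\tilde S^5}+O(\tilde Q^4).
\end{equation}

The branes with $y>y_*$ and small charge meet the admissibility conditions imposed in \cite{Lilani}. Their temperature is positive and the null energy condition holds. Their butterfly velocity is below one for $z=1$ (see \eqref{sumrule}), and for small $\tilde S$ when $z>1$.

They are also locally thermodynamically stable. At $\rho=0$, the Hessian of the energy with respect to entropy and charge is diagonal. Its entries are positive, because $T_0\propto\tilde S^{z/N}$ and because $\mu/\rho\propto\int d\sigma\sqrt{|g_{tt}|g_{\sigma\sigma}}\,e^{-\sigma}/Z$ is positive and finite. Positivity persists at small $\rho$.

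The conclusion is the same at fixed temperature. By \eqref{first}, holding $T$ fixed requires $\delta\ln r_h=\eta/z$, so
\begin{equation}
\delta\ln v_B^2\big|_T=\eta\left[(y-y_0)\,I_\nu(y)-1+\frac{2(z-1)}{z}\right].
\end{equation}
The extra term is non-negative. For $y>y_*$, $v_B$ thus also increases with the charge, or with $|\mu|$, at fixed $T$. At $y=y_0$ the bracket is $(z-2)/z$, so for $z>2$ even the exact solution has this property at fixed $T$. The comparison at fixed entropy, which is the one made in \cite{Lilani}, is the more demanding test.

\subsection{Couplings for which every charge lowers $v_B$}

We now drop both the expansion in the charge and the assumption that $Z$ is an exponential. Suppose that
\begin{equation}\label{range}
-1<y(\phi)\le1+y_0 ,
\end{equation}
and consider any asymptotically HVL brane with $\rho\ne0$. We will bound the two factors in the second relation of \eqref{exact} by integrals of the same positive quantity.

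Define a coordinate $\tau$ by $d\tau=W_h\,d\sigma/(\Omega U)$, and denote $d/d\tau$ by a dot. Since $\Omega U$ grows exponentially, the boundary lies at finite $\tau$, which we choose to be $\tau=0$. Near the horizon $\tau=\ln(\sigma-\sigma_h)+\text{const}+o(1)$. For any radial function, $\ddot u=\mathcal N\,\Box u$, where by \eqref{eom} and \eqref{vT}
\begin{equation}
\mathcal N=\frac{\Omega^2U}{W_h^2}=\frac{g\,e^{2(n+1)\sigma/n-2\sigma_h}}{(4\pi T)^2}.
\end{equation}
Introduce
\begin{equation}
\mathcal E=\frac mN\,\mathcal NE,\qquad \chi=\ln g-2\zeta\sigma-\Psi,\qquad \ell=\chi+\frac{2m}{N}(\sigma-\sigma_h)+2\ln\frac{T_0}{T}.
\end{equation}
Direct substitution shows that $e^\ell=\frac mN\mathcal NW_0e^{-\Psi}$.

We combine \eqref{box} and \eqref{Psieq}, using $2(1+\zeta)=\frac mN(1+y_0)$. The terms containing $V$ cancel in $\Box\chi$, leaving
\begin{equation}\label{chi}
\ddot\chi=(1+y)\,\mathcal E .
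\end{equation}
The bound \eqref{Wbound} gives $\frac mN\ddot\sigma\le e^\ell-\mathcal E$, and therefore
\begin{equation}\label{ell}
\ddot\ell\le2e^\ell+(y-1)\,\mathcal E .
\end{equation}

For a radial function $u$, write $\langle u\rangle=\int_{-\infty}^0|\tau|\,u\,\mathcal E\,d\tau$ and $u_+=\max(u,0)$. At the horizon $\dot\chi\to1$, and at the boundary $\chi\to0$. Integrating \eqref{chi} twice shows that $\langle1+y\rangle$ is finite and that
\begin{equation}
\chi=\tau-\langle1+y\rangle+o(1)\qquad(\tau\to-\infty).
\end{equation}
The other averages used below are finite because they are dominated by this one.

\paragraph*{The temperature.} Let
\begin{equation}
\hat\ell(\tau)=\ell(\tau)+\int_\tau^0d\tau'\int_{-\infty}^{\tau'}(y-1)_+\,\mathcal E\;d\tau''\ \ge\ \ell(\tau).
\end{equation}
By \eqref{ell}, $\ddot{\hat\ell}\le2e^{\hat\ell}$. At the boundary $\hat\ell\to+\infty$. At the horizon $\dot{\hat\ell}\to1$ and $\hat\ell=\tau+a+o(1)$, where
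\begin{equation}
a=2\ln(T_0/T)-\langle1+\min(y,1)\rangle .
\end{equation}

We claim that $a\ge0$. Otherwise, choose $a<a_1<0$ and set $\ell_1=\tau+a_1-2\ln(1-e^{\tau+a_1})$. This function solves $\ddot\ell_1=2e^{\ell_1}$ and is finite at $\tau=0$. The difference $\ell_1-\hat\ell$ starts from the positive value $a_1-a$ with zero slope, and it is convex as long as it is positive. It therefore stays positive up to $\tau=0$, which contradicts $\hat\ell\to+\infty$. Hence
\begin{equation}\label{Tb}
\ln\frac{T}{T_0}\le-\frac12\big\langle1+\min(y,1)\big\rangle .
\end{equation}

\paragraph*{The dilaton.} Suppose that $\Psi_h>0$, and let $\tau_1\le0$ be the first zero of $\Psi$. For $\tau<\tau_1$ we have $\xi>1$, so \eqref{Psieq} gives $\ddot\Psi\ge-(y-y_0)_+\mathcal E$. We integrate twice from the horizon, where $\dot\Psi=0$, up to $\tau_1$, and use $\tau_1-\tau\le|\tau|$. This gives
\begin{equation}\label{Pb}
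\Psi_h\le\big\langle(y-y_0)_+\big\rangle ,
\end{equation}
which also holds trivially when $\Psi_h\le0$.

Substituting \eqref{Tb} and \eqref{Pb} in \eqref{exact}, we get
\begin{equation}
\ln\frac{v_B^2}{v_0^2}\le\Big\langle(y-y_0)_+-\frac{1+\min(y,1)}{2}\Big\rangle-\frac J2 .
\end{equation}
The function being averaged equals $-(1+y)/2$ for $y\le y_0$, $(y-1)/2-y_0$ for $y_0\le y\le1$, and $y-y_0-1$ for $y\ge1$. It is negative in the range \eqref{range}, except at $y=1+y_0$, where it vanishes. If $J=0$, then $\psi=0$ and \eqref{Psieq} forces $y=y_0$. The right side is therefore always strictly negative.

\emph{If the gauge coupling obeys \eqref{range}, every charged asymptotically HVL brane has $v_B<v_0$, where $v_0$ is the butterfly velocity of the neutral brane with the same entropy.}

By the previous subsection, the upper limit $1+y_0$ cannot be raised beyond $y_*$.

\subsection{The largest possible enhancement}

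We next ask how far charge can raise $v_B$. We take $z=1$ and $\theta<0$, so that $E_1=0$, $\alpha=-b$, and $g\to1$, $g'\to0$ at the boundary. Put
\begin{equation}
k=\frac{n+1}{n}-\frac{p^2}{2},
\end{equation}
which equals $m/N$ when $p=b$. Equations \eqref{eom} and \eqref{box} give
\begin{equation}\label{geq}
g'+kg=\frac{gW}{U},\qquad g''+kg'=\frac{2gE}{U}.
\end{equation}
The second equation shows that $g$ is increasing. Integrating it over the exterior and using \eqref{vT}, we find
\begin{equation}\label{sumrule}
v_B^2=(v_B^S)^2-\frac14\int_0^1p^2\,dg-\frac D2,\qquad D=\int_{\sigma_h}^\infty\frac{2gE}{U}\,d\sigma\ \ge0 .
\end{equation}
In particular $v_B<v_B^S$. This is a version of the argument of \cite{Mezei}, and a related integral representation appears in \cite{Ageev}.

As a check on \eqref{example}, the solution of \eqref{lin} in that example has $\partial_f\Psi=-\frac{12}{5}\eta(1-f+f^2/3)$. The last two terms of \eqref{sumrule} then change by $13\eta/24$ and $-\eta/4$. Their sum is $7\eta/24$, which agrees with \eqref{example} since $\eta=\tilde Q^2/(20\tilde S^5)$.

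According to \eqref{sumrule}, $v_B$ is reduced both by the running of the dilaton and by the electric field. We now show that a steep coupling can remove almost all of the first cost while incurring almost none of the second.

Take $Z=Z_oe^{\gamma\phi}$ with $\gamma\ge b+2/b$ and $\gamma>1$. Let $w=E/V$, and let $\bar w$ be the average of $w$ over $[\sigma_h,\sigma]$ with weight $\Omega V$. From the definitions and from \eqref{integral},
\begin{equation}\label{flow}
(\ln w)'=-(\gamma-b)(p-p_*),\qquad p=\frac{b-\gamma\bar w}{1-\bar w},\qquad p_*=-\frac{2}{\gamma-b}\ge-b .
\end{equation}
On a short interval next to the horizon these integral equations are a contraction. They thus have a unique local solution for each $0\le w_h<1$, depending continuously on $w_h$.

Two solutions are explicit. For $w_h=0$ we have $p\equiv b$. For
\begin{equation}
w_h=w_*\equiv\frac{b-p_*}{\gamma-p_*}\le\frac{2b}{\gamma}
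\end{equation}
we have $w\equiv w_*$ and $p\equiv p_*$. The latter is the charged scaling solution of \cite{CGKKM}.

\paragraph*{Existence.} Let $0<w_h<w_*$, so that $p_*<p_h<b$ and $w$ initially decreases. As long as $w$ decreases, so does $\bar w$. Then $p$ increases, which keeps $p>p_*$ and keeps $w$ decreasing. Hence $p$ increases and remains in $(p_*,b)$, and the solution exists for all $\sigma>\sigma_h$.

The function $w$ decays exponentially by \eqref{flow}. The weight grows exponentially, since $(\ln\Omega V)'=m/N+(p-b)^2/2$. It follows that $\bar w\to0$ and $p\to b$ exponentially, so $\phi-b\sigma$ tends to a constant. This constant is removed by the symmetry
\begin{equation}
\phi\to\phi+c,\qquad U\to e^{-bc}U,\qquad \rho^2\to e^{(\gamma-b)c}\rho^2
\end{equation}
of \eqref{eom}. After normalizing $g\to1$, we have an asymptotically HVL charged brane for every $\sigma_h$ and every $w_h\in(0,w_*)$.

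\paragraph*{Choice of the charge.} Let $\sigma_1=\sigma_h+\ln\gamma$. As $w_h$ goes from $0$ to $w_*$, the value $p(\sigma_1)$ goes continuously from $b>0$ to $p_*<0$. Choose $w_h$ so that $p(\sigma_1)=0$. For $\sigma<\sigma_1$ we then have $|p|<|p_*|$. For $\sigma>\sigma_1$ we have $0<p<b$, and hence $(\ln w)'\le-2$.

By \eqref{geq}, the integrand of $D$ is $\frac{2w}{1-w}(g'+kg)$. Using $g\le1$ and $m/N\le k\le(n+1)/n$, we get
\begin{equation}
D\le\frac{2w_*}{1-w_*}\left[1+\frac{n+1}{n}\Big(\ln\gamma+\frac12\Big)\right]=O\Big(\frac{\ln\gamma}{\gamma}\Big).
\end{equation}
Integrating the second equation of \eqref{geq} from $\sigma$ to the boundary, with $k>1$, gives $g'\ge1-g-D$. Therefore $1-g(\sigma_1)\le1/\gamma+D$, and
\begin{equation}
\int_0^1p^2\,dg\le p_*^2+b^2\Big(\frac1\gamma+D\Big)=O\Big(\frac{\ln\gamma}{\gamma}\Big).
\end{equation}
Inserting both estimates in \eqref{sumrule} proves the following.

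\emph{For $z=1$ and any $\theta<0$, and at every value of the entropy, there is a charged brane with}
\begin{equation}
0<\frac{d}{2(d-1)}-v_B^2=O\Big(\frac{\ln\gamma}{\gamma}\Big)\qquad(\gamma\to\infty).
\end{equation}

The supremum of $v_B$ over couplings and charges is thus exactly $v_B^S$, whatever the neutral value $v_0^2=(d-\theta)/[2(d-1-\theta)]$ may be. In $d=3$ with large negative $\theta$, charge can take $v_B^2$ from close to $1/2$ to close to $3/4$.

\section{Asymptotically AdS theories}\label{sec:ads}

One might suspect that these counterexamples rely on the HVL asymptotics. To show that they do not, we drop $F$ and take any smooth potential with
\begin{equation}
V=n(n+1)+\tfrac12\Delta(d-\Delta)\phi^2+O(\phi^3),\qquad d/2<\Delta<d .
\end{equation}
Consider a neutral brane with $\phi\simeq\Lambda e^{-(d-\Delta)\sigma/n}$ and $\Lambda\ne0$. We make two assumptions about it.
\begin{itemize}
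\item[(i)] The scalar is strictly monotonic. We choose its sign so that $p>0$ for $\sigma\ge\sigma_h$.
\item[(ii)] There is no static zero mode. That is, the operator $\mathcal L$ below annihilates no nonzero function that is regular at the horizon and normalizable, meaning $O(e^{-\Delta\sigma/n})$.
\end{itemize}
Both assumptions hold at high temperature for every such potential. In that limit $\phi$ is a small multiple of the probe solution $P_{-\Delta/d}\big(\frac{1+f}{1-f}\big)$ on AdS-Schwarzschild, which is monotonic and not normalizable.

Take $Z=e^{\gamma\phi}$, and turn on a small charge at fixed $\sigma_h$ and $\Lambda$. We denote the change of $\phi$ by $\psi$ and put $\eta=E_h/V_h$. All other quantities refer to the neutral brane. The first equation of \eqref{eom} linearizes to
\begin{equation}
(\Omega\,\delta U)'+\Omega Up\,\psi'=\Omega\,(V_\phi\psi-E).
\end{equation}
Since $(\Omega Up)'=-\Omega V_\phi$, its solution is $\delta U=-Up\psi-\Omega^{-1}\int_{\sigma_h}^\sigma\Omega E$. The second equation of \eqref{eom} then becomes
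\begin{equation}\label{L}
\mathcal L\psi\equiv(\Omega U\psi')'+\Omega\,(V_{\phi\phi}+pV_\phi-Upp')\,\psi=\Sigma,\qquad \Sigma=(p-\gamma)\,\Omega E+p'\int_{\sigma_h}^\sigma\Omega E .
\end{equation}
By (ii), it has a unique regular, normalizable solution. The implicit function argument of Section \ref{sec:thermo} applies again, now with $(d-\Delta)/n<\epsilon<\Delta/n$.

In AdS we have $(g/U)_h=n^{-2}\exp(-\int_{\sigma_h}^\infty p^2)$, and $p_h=-(V_\phi/V)_h$. Varying \eqref{vT} and integrating by parts gives
\begin{equation}\label{adsvar}
\delta\ln v_B^2=p_h\psi_h-\eta+2\int_{\sigma_h}^\infty p'\psi\,d\sigma,\qquad \delta\ln T=-\eta+\int_{\sigma_h}^\infty p'\psi\,d\sigma .
\end{equation}

We evaluate these using two auxiliary functions, neither of which depends on $\gamma$. The first, $\mathcal G$, is the normalizable solution of $\mathcal L\mathcal G=0$ with $\Omega U\mathcal G'\to-1$ at the horizon. The second, $Y$, is the regular, normalizable solution of $\mathcal LY=p'$. Both exist by (ii). Green's identity gives
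\begin{equation}
\psi_h=-\int_{\sigma_h}^\infty\mathcal G\,\Sigma\,d\sigma,\qquad \int_{\sigma_h}^\infty p'\psi\,d\sigma=\int_{\sigma_h}^\infty Y\,\Sigma\,d\sigma .
\end{equation}

Let $u=\sigma-\sigma_h$, so that $E=E_h\exp[-2u-\gamma(\phi-\phi_h)]$. By (i), $\phi-\phi_h=p_hu+O(u^2)$ near the horizon, and $\phi-\phi_h\ge c\min(u,1)$ everywhere for some $c>0$. The integrals converge at infinity because $\Omega\sim e^{du/n}$ and $d<2n$. As $\gamma\to\infty$, the region $u>1$ makes an exponentially small contribution to the integrals of $\Omega E$, and $\int\Omega E=O(E_h/\gamma)$.

Since $Y$ is bounded, it follows that $\int Y\Sigma=O(\eta)$ uniformly in $\gamma$. On the other hand, $\mathcal G=-V_h^{-1}\ln u+O(1)$ near the horizon, so
\begin{equation}
\psi_h=\frac{E_h}{V_h}\,\gamma\int_0^1(-\ln u)\,e^{-\gamma p_hu}\,du+O(\eta)=\frac{\eta}{p_h}\big[\ln\gamma+O(1)\big].
\end{equation}
Substituting in \eqref{adsvar}, the terms of first order in $\eta$ are
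\begin{equation}
\delta\ln v_B^2=\eta\,\big[\ln\gamma+O(1)\big],\qquad \delta\ln T=\eta\cdot O(1)\qquad(\gamma\to\infty).
\end{equation}
If the temperature is not stationary along the neutral branch, passing to fixed $T$ changes only the $O(1)$ term.

\emph{For any neutral asymptotically AdS brane obeying (i) and (ii), and for all sufficiently large $\gamma$, a small charge increases $v_B$ at fixed entropy. If $dT/dS\neq0$ on the neutral branch, it also does so at fixed temperature.}

This is consistent with \eqref{mezei}, because the running scalar places the neutral value strictly below $v_B^S$. It also shows that the decrease with chemical potential found in the models of \cite{LSM} is not a general property of Einstein-Maxwell-dilaton theories.

\section{Discussion and future outlook}\label{sec:disc}

Charge affects the butterfly velocity in two ways. Its electric field lowers $v_B$ directly. It also exerts a force on the dilaton, and this force opposes the running when $Z$ grows quickly enough towards the boundary. The exact solution analysed in \cite{Lilani} sits at the one coupling for which the dilaton profile is unchanged, so only the first effect appears there. At weak charge, the ratio of the second effect to the first is $(y-y_0)I_\nu(y)$, which grows without bound. This disproves the conjecture in every HVL family with a running dilaton, and the same mechanism disproves it in asymptotically AdS theories.

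Two parts of the conjecture survive in HVL theories at fixed entropy. The Lyapunov exponent is lowered by charge for every coupling. The butterfly velocity is lowered by any amount of charge when $-1<y\le1+y_0$.

Several questions remain. In the window $1+y_0<y<y_*$ we know that a small charge lowers $v_B$, but we have not determined what a large charge does. Our result for the range \eqref{range} compares each charged brane with the neutral one, and does not assert monotonicity in $\tilde Q$. The largest enhancement for $z>1$ is not known. We have checked thermodynamic stability only at small charge, and we have not examined dynamical stability.

Finally, like the models for which the conjecture was proposed, our examples are bottom-up. It would be interesting to know whether a string compactification can realize $y>y_*$, or whether some consistency condition of quantum gravity bounds the steepness of the gauge coupling.

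\end{document}
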